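\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[margin=24mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\kk}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bB}{\widetilde B}
\newcommand{\hy}{\widehat y}
\newcommand{\cM}{\mathcal M}
\newcommand{\Pio}{\widehat\Pi^\circ}
\newcommand{\bS}{\overline\Sigma}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Bd}{Bound}

\title[Relabeled positroid seeds by degeneration]
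{Quasi-equivalence of relabeled positroid seeds by degeneration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Wu's theorem, conjectured by Fraser and
Sherman-Bennett, that admissibly relabeled plabic graphs define
quasi-equivalent cluster structures on an open positroid variety. We attach
bridges to a relabeled graph until it becomes an ordinary graph for the top
cell of the Grassmannian. We then return to the positroid variety one dimension
at a time, by taking lowest terms along a column operation. This turns every
mutation into a mutation or a monomial change of coordinates. The argument uses
no categorification, covers disconnected positroids directly, and reproves the
source--target comparison.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main theorem}

Galashin and Lam \cite{GL} showed that the face labels of a reduced plabic
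graph generate a cluster structure on the corresponding open positroid variety.
One may label faces by the sources or by the targets of trips. Fraser and
Sherman-Bennett \cite{FSB} placed these two choices in a larger family, indexed
by admissible permutations of the boundary vertices. They conjectured that any
two members of the family agree after mutations and rescalings by frozen
variables \cite[Conjecture~1.3]{FSB}.

The source--target case goes back to Muller and Speyer \cite{MS}. It was settled
by Pressland \cite{Pressland}, using categorification, and by Casals, Le,
Sherman-Bennett and Weng \cite{CLSW}, using weaves. Wu \cite{Wu} recently proved
the whole conjecture. That proof constructs a tilted Frobenius category and
compares cluster characters on derived categories. It also relies on
Pressland's theorem, on the fact that nonzero Pl\"ucker coordinates are cluster
monomials \cite{MMMSV}, and on a compatibility criterion of Fu and Gyoda
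\cite{FuGyoda}, and it needs a separate reduction to connected positroids. Here
we give a proof that requires none of these.

Let $\pi\in S_n$ index a loopless positroid of rank $k$, with $0<k<n$. Let
$R_\pi$ be the coordinate ring, over $\kk$, of the cone $\Pio_\pi$ over its open
positroid variety. Given $\rho\in S_n$, put $\mu=\rho^{-1}\pi\rho$. The
permutation $\rho$ is \emph{admissible} when $\pi\rho\le_\circ\pi$ in the
circular weak order and $\dim\Pio_\mu=\dim\Pio_\pi$. For a reduced plabic graph
$G$ with trip permutation $\mu$, we denote by $G^\rho$ the same graph with each
boundary vertex $a$ renamed $\rho(a)$.

\begin{theorem}[Wu; Theorem~\ref{thm:target}, Corollary~\ref{cor:source}]
\label{thm:main}
Suppose that $\rho$ is admissible for $\pi$, and that $G$ and $D$ are reduced
plabic graphs with trip permutations $\rho^{-1}\pi\rho$ and $\pi$. Then the
target cluster structure of $G^\rho$ is quasi-equivalent to both the target and
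the source cluster structure of $D$. In other words, the identity of $R_\pi$ is
a quasi-cluster isomorphism between these structures.
\end{theorem}

The proof has three steps. First, admissibility says precisely that a certain
product of affine permutations is length-additive. This allows us to attach
bridges to $G$, keeping it reduced, until it becomes an ordinary graph
$\widehat G$ for the top cell in which the old faces carry the labels of
$G^\rho$. On the top cell reachability is no problem, because all plabic seeds
are mutation-equivalent.

Second, a single bridge corresponds to a column operation with a parameter $t$.
It gives an inclusion $R_g\subseteq R_f[t^{\pm1}]$, where $\Pio_f$ is a boundary
stratum of $\Pio_g$ of codimension one. Taking lowest terms in $t$ turns one
evident seed of $R_g$ into a seed of $R_f[t^{\pm1}]$, up to a monomial change of
coordinates.

Third, this property survives mutation. If the two monomials in an exchange
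relation have different orders in $t$, one of them disappears and the
coordinates change monomially. If the orders are equal, the Laurent phenomenon
forces the limiting relation to be an exchange relation of $R_f$. Applying this
repeatedly to the seed of $\widehat G$, we reach a target seed of $R_\pi$ that
is quasi-equivalent to the seed of $G^\rho$.

Several of these ideas have precedents. The third step was suggested by Muller's
observation \cite{Muller} that cluster chambers lie inside chambers of a
subquiver, and by its uses in work of Cao and Li \cite{CaoLi} and in Qin's
theorem that freezing preserves cluster monomials \cite{Qin}. Those results rest
on scattering diagrams. We use instead a direct argument, with the two-form of
Gekhtman, Shapiro and Vainshtein \cite{GSV} keeping track of exchange ratios.
Bridges and their column operations are standard \cite{Lam,Karpman}. The first
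step is a constructive version of the embedding of a relabeled graph in a plabic
tiling of the Grassmannian, which appears in \cite{FG,FSB} and is also used in
\cite{Wu}.

Section~\ref{sec:prelim} fixes notation and states the results that we quote.
Section~\ref{sec:degeneration} carries out the third step for general cluster
algebras. Section~\ref{sec:bridges} carries out the first two and proves the
main theorem.

\section{Positroid varieties and relabeled plabic seeds}
\label{sec:prelim}

Permutations act on the left. We write $[n]=\{1,\ldots,n\}$ and
$[b]_+=\max(b,0)$, the meaning being clear from the context, and
$\langle\,\cdots\rangle$ for the multiplicative group generated by a set of
elements of a field.

\subsection{Seeds, mutation, and quasi-equivalence}

A \emph{seed} $\Sigma=(x,\bB)$ in a field over $\kk$ consists of algebraically
independent elements $x_1,\ldots,x_m$ and an integer $m\times r$ matrix
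$\bB=(b_{ij})$ whose top $r\times r$ block is skew-symmetric. The indices
$j\le r$ are \emph{mutable} and the others are \emph{frozen}. For mutable $j$,
set
\[
M_j^\pm=\prod_i x_i^{[\pm b_{ij}]_+},\qquad \hy_j(\Sigma)=M_j^+/M_j^-.
\]
The mutated seed $\mu_j\Sigma$ is obtained by replacing $x_j$ with
$x_j'=(M_j^++M_j^-)/x_j$, changing the signs in row and column $j$ of $\bB$, and
replacing each other entry $b_{ii'}$ with
\begin{equation}\label{eq:matrix}
b_{ii'}+[b_{ij}]_+[b_{ji'}]_+-[-b_{ij}]_+[-b_{ji'}]_+ .
\end{equation}
\emph{We assume throughout that $\bB$ has no zero column.} This condition is
mutation invariant, since mutation is an involution and preserves zero columns.

A \emph{cluster structure} on an algebra $A$ is a mutation class of seeds whose
variables, together with the inverses of the frozen ones, generate $A$. We call
its members the seeds of $A$. The Laurent phenomenon \cite{FZ} states that
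$A\subseteq\kk[x_1^{\pm1},\ldots,x_m^{\pm1}]$ for every seed of $A$.

\begin{definition}[Quasi-equivalence {\cite{Fraser}, \cite[Definition~2.17]{FSB}}]
\label{def:quasi}
Two seeds $(x,\bB)$ and $(\xi,\widetilde C)$ are \emph{quasi-equivalent} if their
frozen variables generate the same group $\mathbb P$, and there is a bijection
$j\mapsto l(j)$ between their mutable indices such that
\[
x_j/\xi_{l(j)}\in\mathbb P,\qquad
\hy_j(x,\bB)=\hy_{l(j)}(\xi,\widetilde C).
\]
Two cluster structures on $A$ are \emph{quasi-equivalent} if they contain
quasi-equivalent seeds.
\end{definition}

The last condition is what it means for the identity of $A$ to be a
quasi-cluster isomorphism. Mutating quasi-equivalent seeds at matching indices
gives quasi-equivalent seeds \cite{Fraser}. Hence quasi-equivalence of cluster
structures is an equivalence relation.

\subsection{Affine permutations, necklaces, and open positroid varieties}

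An \emph{affine permutation} is a bijection $f\colon\ZZ\to\ZZ$ with
$f(a+n)=f(a)+n$. Its length $\ell(f)=\ell(f^{-1})$ is the number of pairs $a<b$
with $a\in[n]$ and $f(a)>f(b)$. Let $s_a$ be the affine permutation that
exchanges $a+in$ and $a+1+in$ for all $i$. Multiplying by $s_a$ on either side
changes the length by exactly one, and $\ell(fs_a)<\ell(f)$ if and only if
$f(a)>f(a+1)$. If $\sum_{a\in[n]}(f(a)-a)=0$, then $f$ is a product of $\ell(f)$
of the $s_a$.

Let $\Bd(k,n)$ be the set of affine permutations with
\[
a<f(a)\le a+n\quad(a\in\ZZ),\qquad \sum_{a\in[n]}(f(a)-a)=kn .
\]
It indexes the loopless positroids of rank $k$. A permutation $\pi$ has
\emph{type $(k,n)$} if it is the reduction modulo $n$ of some $f_\pi\in\Bd(k,n)$.
This lift is unique, and we use $\pi$ and $f_\pi$ interchangeably as subscripts.
The only increasing element of $\Bd(k,n)$ is $e(a)=a+k$, which indexes the top
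cell.

Elements of subsets of $[n]$ are read modulo $n$. The \emph{necklace} of
$f\in\Bd(k,n)$ consists of the $k$-subsets
\begin{equation}\label{eq:necklace}
I_b^f=\{f(c):c<b\le f(c)\},\qquad\text{so that}\qquad
b\in I_b^f,\quad I_{b+1}^f=(I_b^f\setminus\{b\})\cup\{f(b)\}.
\end{equation}
Let $<_b$ be the order $b<b+1<\cdots<b-1$ on $[n]$. For a nonzero point $z$ of
the Pl\"ucker cone over $\Gr(k,n)$, let $I_b(z)$ be the lexicographically first
$k$-subset $J$, with respect to $<_b$, such that $\Delta_J(z)\ne0$. It is found
by choosing independent columns greedily, and therefore
\begin{equation}\label{eq:greedy}
I_b(z)\setminus\{b\}\subseteq I_{b+1}(z).
\end{equation}
By \cite{KLS}, the cone over the open positroid variety of $f$ is
\[
\Pio_f=\{z:I_b(z)=I_b^f\text{ for all }b\}.
\]
It is an irreducible affine variety of dimension $k(n-k)+1-\ell(f)$. Its
coordinate ring $R_f$ is generated by the Pl\"ucker coordinates and the inverses
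of the $\Delta_{I_b^f}$. We put
\[
\cM_f=\{J:\Delta_J\ne0\text{ in }R_f\},\qquad
\mathscr F_f=\langle\Delta_{I_1^f},\ldots,\Delta_{I_n^f}\rangle\subseteq R_f^\times .
\]

\subsection{Plabic graphs and their seeds}

We use reduced plabic graphs \cite{Postnikov} without black lollipops, with the
boundary numbered clockwise. Trips turn maximally left at white vertices and
maximally right at black ones. A graph \emph{for $f$} is a reduced plabic graph
whose trip permutation is $f$ modulo $n$.

Let $H$ be a graph for $f$. The \emph{target label} $J_F$ of a face $F$ is the
set of targets of the trips having $F$ on their left. The \emph{source label} is
the set of their sources. The boundary face between $b-1$ and $b$ has target
label $I_b^f$. The dual quiver has an arrow across each edge joining a white
vertex to a black one, with the white vertex on its right. Interior faces are
mutable and boundary faces are frozen. This quiver and the functions
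$\Delta_{J_F}\in R_f$ form the \emph{target seed} $\Sigma_H$, whose exchange
ratios we denote by $\hy_F$. Source labels give the \emph{source seed}, with the
same quiver.

\begin{theorem}[Postnikov; Galashin--Lam]\label{thm:GL}
The seeds $\Sigma_H$, for all graphs $H$ for $f$, lie in one mutation class. This
class is a cluster structure on $R_f$, and its frozen variables form a basis of
$\mathscr F_f$.
\end{theorem}

See \cite[Theorem~13.4]{Postnikov} and \cite{GL}, or the summary in
\cite[Section~2]{FSB}. The exchange matrices have full rank
\cite[Proposition~4.9]{GL}, so they have no zero column. From now on, a
\emph{seed of $R_f$} means a seed of this target cluster structure.

\subsection{Admissible relabelings}

Let $\pi$ have type $(k,n)$, let $\rho\in S_n$, and put $\iota=\pi\rho$ and
$\mu=\rho^{-1}\pi\rho$. The relation $\iota\le_\circ\pi$ means that $\iota$ has
type $(k,n)$ and
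\begin{equation}\label{eq:adm1}
\ell(f_\pi)=\ell(f_\iota)+\ell(f_\iota^{-1}f_\pi).
\end{equation}
In this case $\mu$ also has type $(k,n)$, and
$f_\mu=f_\iota^{-1}f_\pi f_\iota$ \cite[Lemma~4.17]{FSB}. Thus $\rho$ is
admissible exactly when $\iota\le_\circ\pi$ and
\begin{equation}\label{eq:adm2}
\ell(f_\mu)=\ell(f_\pi).
\end{equation}
If $G$ is a graph for $f_\mu$, then $G^\rho$ has the dual quiver of $G$ and the
target labels $\rho(J_F)$. The next result produces the cluster structure that
appears in Theorem~\ref{thm:main}.

\begin{theorem}[{Fraser--Sherman-Bennett \cite[Theorems~4.14 and~4.21]{FSB}}]
\label{thm:FSB}
If $\rho$ is admissible, then the functions $\Delta_{\rho(J_F)}\in R_\pi$ and the
dual quiver of $G$ form a seed $\Sigma_{G^\rho}$ of a cluster structure on
$R_\pi$. Its frozen variables form a basis of $\mathscr F_\pi$.
\end{theorem}

\section{Degenerations of seeds}
\label{sec:degeneration}

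This section concerns arbitrary seeds and does not involve positroids.

\subsection{Monomials and compatible two-forms}

\begin{lemma}[Regular monomials]\label{lem:monomial}
Let $\Sigma=(x,\bB)$ be a seed and $j$ a mutable index. If a Laurent monomial in
$x$ is a Laurent polynomial in the variables of $\mu_j\Sigma$, then its exponent
of $x_j$ is nonnegative. In particular, if $\Sigma$ is a seed of $A$, then a
Laurent monomial in $x$ that lies in $A$ has nonnegative mutable exponents.
\end{lemma}

\begin{proof}
We have $x_j^{-d}=(x_j')^d/(M_j^++M_j^-)^d$. Since $M_j^+\ne M_j^-$, the
denominator is not a unit of the Laurent polynomial ring when $d>0$. The second
assertion follows from the Laurent phenomenon.
\end{proof}

Write $\dlog h=dh/h$. If $x_1,\ldots,x_m$ are algebraically independent, the
two-forms $\dlog x_i\wedge\dlog x_{i'}$ with $i<i'$ are linearly independent.

\begin{definition}[Compatible form \cite{GSV}]
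A two-form $\omega$ is \emph{compatible} with $\Sigma=(x,\bB)$ if
\[
\omega=\sum_{i<i'}\beta_{ii'}\dlog x_i\wedge\dlog x_{i'}
\]
for a constant skew-symmetric $m\times m$ matrix $\beta$ whose mutable columns
are the columns of $\bB$.
\end{definition}

Every seed has a compatible form. The condition on column $j$ says that
\begin{equation}\label{eq:split}
\omega=\dlog\hy_j\wedge\dlog x_j+\omega_j,
\end{equation}
where $\omega_j$ is a constant combination of the $\dlog x_i\wedge\dlog x_{i'}$
with $i,i'\ne j$. The usual proof of mutation invariance also applies when one
exchange monomial is dropped.

\begin{lemma}[Invariance]\label{lem:form}
Let $\omega$ be compatible with $\Sigma$, and let $j$ be mutable. Mutate $\bB$ at
$j$, and replace $x_j$ by any one of
\[
(M_j^++M_j^-)/x_j,\qquad M_j^+/x_j,\qquad M_j^-/x_j .
\]
Then $\omega$ is compatible with the resulting seed.
\end{lemma}

\begin{proof}
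The new variable is $x_j'=M_j^-\,\theta(\hy_j)/x_j$, where $\theta(y)$ is $1+y$,
$y$ or $1$. As $\dlog\hy_j\wedge\dlog\theta(\hy_j)=0$, equation
\eqref{eq:split} becomes
\[
\omega=-\dlog\hy_j\wedge\dlog x_j'+\dlog M_j^+\wedge\dlog M_j^-+\omega_j .
\]
So row and column $j$ of $\beta$ change sign, and every other entry
$\beta_{ii'}$ increases by
$[b_{ij}]_+[-b_{i'j}]_+-[-b_{ij}]_+[b_{i'j}]_+$. For mutable $i'$ we have
$b_{i'j}=-b_{ji'}$, and this is the rule \eqref{eq:matrix}.
\end{proof}

\subsection{Lowest terms}

Let $R$ be an algebra with a cluster structure. We give $R[t^{\pm1}]$ the cluster
structure obtained by adding $t$ to every seed, as a frozen variable with a zero
row. A nonzero element $h$ of its fraction field has a Laurent series expansion
in $t$ over $\Frac R$. We denote the order of this series by $\nu(h)$ and its
lowest term, including the power of $t$, by $\overline h$. The map
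$h\mapsto\overline h$ is multiplicative. For sums we have the following rule:
\begin{equation}\label{eq:sum}
\overline{\textstyle\sum_i h_i}=\sum_{\nu(h_i)\text{ minimal}}\overline{h_i},
\qquad\text{provided that the right-hand side is nonzero.}
\end{equation}

For the rest of this section, $A\subseteq R[t^{\pm1}]$ is a subalgebra with a
cluster structure of its own, and we assume that
\begin{equation}\label{eq:generation}
R[t^{\pm1}]\text{ is generated by the elements }\overline h\text{ with }
0\ne h\in A .
\end{equation}

\begin{definition}[Degeneration]\label{def:degenerate}
A seed $\Sigma=(x,\bB)$ of $A$ \emph{degenerates to} a seed
$\Xi=(\xi,\widetilde C)$ of $R[t^{\pm1}]$ if the following conditions hold.
\begin{enumerate}
\item[(D1)] The elements $\overline x_1,\ldots,\overline x_m$ form a basis of the
free abelian group $\langle\xi\rangle$. In particular,
$\bS=(\overline x,\bB)$ is a seed.
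\item[(D2)] Some two-form $\omega$ is compatible with both $\bS$ and $\Xi$.
\end{enumerate}
\end{definition}

The seed $\bS$ may have more mutable indices than $\Xi$. The next lemma shows
that each mutable index whose exchange ratio has order zero corresponds to a
mutable index of $\Xi$.

\begin{lemma}[Matching]\label{lem:matching}
Suppose that $\Sigma$ degenerates to $\Xi$, and let $j$ be a mutable index with
$\nu(\hy_j(\Sigma))=0$. Then $\overline{\mu_j\Sigma}=\mu_j\bS$, and $\Xi$ has a
mutable index $l$ such that
\begin{equation}\label{eq:matching}
N:=\langle\overline x_i:i\ne j\rangle=\langle\xi_p:p\ne l\rangle,\qquad
\overline x_j\in\xi_lN,\qquad
\hy_j(\bS)=\hy_l(\Xi).
\end{equation}
\end{lemma}

\begin{proof}
Let $x'$ be the variables of $\mu_j\Sigma$. The monomials $M_j^\pm$ have the same
order, so \eqref{eq:sum} gives
$\overline x_j\,\overline{x_j'}=\overline{M_j^+}+\overline{M_j^-}$. This is the
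first assertion, and it shows that the $\overline{x_i'}$ are algebraically
independent. Every nonzero $h\in A$ is a Laurent polynomial in $x'$. By
algebraic independence, \eqref{eq:sum} applies to its terms, so $\overline h$ is
a Laurent polynomial in the $\overline{x_i'}$. By \eqref{eq:generation}, every
element of $R[t^{\pm1}]$ is therefore a Laurent polynomial in the variables of
$\mu_j\bS$.

Using (D1), write
\[
\overline x_i=\prod_p\xi_p^{a_{ip}},\qquad
\xi_p=\prod_i\overline x_i^{\,c_{pi}},
\]
with mutually inverse integer matrices $(a_{ip})$ and $(c_{pi})$.
Lemma~\ref{lem:monomial} for $\bS$, applied to $\xi_p$, gives $c_{pj}\ge0$ for
all $p$. If $p$ is frozen, it also applies to $\xi_p^{-1}$, and so $c_{pj}=0$.
The same lemma for $\Xi$, applied to $\overline x_i\in R[t^{\pm1}]$, gives
$a_{ip}\ge0$ for mutable $p$. Hence every summand in
\[
\sum_p a_{ip}c_{pj}=\delta_{ij}
\]
is nonnegative. Taking $i=j$, we find an index $l$ with $c_{lj}>0$, and it must
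be mutable. Taking $i\ne j$, we see that for any such $l$ the $l$-th column of
$(a_{ip})$ vanishes outside row $j$. Since this matrix is invertible, $l$ is
unique, and then $a_{jl}=c_{lj}=1$. This proves the first two relations in
\eqref{eq:matching}.

Both $\hy_j(\bS)$ and $\hy_l(\Xi)$ lie in $N$. Apply \eqref{eq:split} to $\bS$
and to $\Xi$, and use $\overline x_j\in\xi_lN$. Modulo constant combinations of
the $\dlog\xi_p\wedge\dlog\xi_{p'}$ with $p,p'\ne l$, we obtain
\[
\dlog\hy_j(\bS)\wedge\dlog\xi_l\equiv\omega\equiv
\dlog\hy_l(\Xi)\wedge\dlog\xi_l .
\]
The two monomials thus have the same exponents in $\xi$, so they are equal.
\end{proof}

\subsection{Mutations}

\begin{proposition}\label{prop:all-seeds}
If one seed of $A$ degenerates to a seed of $R[t^{\pm1}]$, then every seed of $A$
does.
\end{proposition}

\begin{proof}
Suppose that $\Sigma$ degenerates to $\Xi$, with two-form $\omega$. It suffices to
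treat $\mu_j\Sigma$.

If $\nu(\hy_j(\Sigma))\ne0$, then $\overline{x_j'}$ equals
$\overline{M_j^+}/\overline x_j$ or $\overline{M_j^-}/\overline x_j$. This is a
change of basis of $\langle\xi\rangle$, and $\omega$ is compatible with
$\overline{\mu_j\Sigma}$ by Lemma~\ref{lem:form}. So $\mu_j\Sigma$ also
degenerates to $\Xi$.

If $\nu(\hy_j(\Sigma))=0$, take $l$ and $N$ from Lemma~\ref{lem:matching}, and let
$\xi_l'$ be the new variable of $\mu_l\Xi$. Then
\[
\overline{x_j'}\in\frac{1+\hy_j(\bS)}{\overline x_j}\,N
=\frac{1+\hy_l(\Xi)}{\xi_l}\,N=\xi_l'N .
\]
Hence (D1) holds for $\mu_j\Sigma$ and $\mu_l\Xi$. By Lemma~\ref{lem:form},
$\omega$ is compatible with both $\mu_j\bS$ and $\mu_l\Xi$. So $\mu_j\Sigma$
degenerates to $\mu_l\Xi$.
\end{proof}

\section{Bridges and the main result}
\label{sec:bridges}

\subsection{Extending a relabeled graph}

Let $H$ be a graph for $f\in\Bd(k,n)$, and suppose that $f(a)>f(a+1)$. Then
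\begin{equation}\label{eq:descent}
a+1<f(a+1)<f(a)\le a+n,
\end{equation}
so $fs_a\in\Bd(k,n)$. To \emph{add a bridge}, put a white vertex on the edge at
the boundary vertex $a$, put a black vertex on the edge at $a+1$, and join them
by an edge running along the boundary. If there is a white lollipop at $a$, its
leaf serves as the white vertex. The resulting graph is reduced, and it is a
graph for $fs_a$. A proof of this standard fact is given in
\cite[Section~2.5]{Karpman}.

\begin{lemma}[Labels and bridges]\label{lem:bridge}
Let $H$ be a graph for $f$, and let $g$ be $fs_a$ or $s_af$, with
$\ell(g)<\ell(f)$. There is a graph $H'$ for $g$ whose faces are those of $H$
together with one new boundary face. Interior faces of $H$ remain interior and
keep their incident arrows. Moreover:
\begin{enumerate}
\item if $g=fs_a$, the old faces keep their target labels, and the new face has
label $I_{a+1}^g$;
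\item if $g=s_af$, each old target label $J$ becomes $s_a(J)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first case, add the bridge above. It cuts off a new face between $a$ and
$a+1$, and it changes no edge of an interior face. The trips starting at $a$ and
$a+1$ now cross the bridge, and then follow the old trips from $a+1$ and $a$.
Thus the trip with a given target changes only along the boundary of the new
face, and every old face stays on the same side of it.

For the second case, reflect the disc and rename each boundary vertex $b$ as
$-b$. This reverses the trips and replaces $f$ by $b\mapsto-f^{-1}(-b)$. Add a
bridge between $-a-1$ and $-a$, and reflect back. We get a graph for $s_af$,
obtained from $H$ by a bridge with the opposite colors. This time the trips
ending at $a$ and $a+1$ exchange their targets, and the old faces again stay on
the same side of every trip.
\end{proof}

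\begin{lemma}[Extension to the top cell]\label{lem:extension}
Let $\rho$ be admissible for $\pi$, and let $G$ be a graph for $f_\mu$. There is a
graph $\widehat G$ for $e$ such that every face $F$ of $G$ is a face of
$\widehat G$ with target label $\rho(J_F)$, and every interior face of $G$ is
interior in $\widehat G$ with the same incident arrows.
\end{lemma}

\begin{proof}
Put $w=f_\pi^{-1}f_\iota$. It reduces to $\rho$ modulo $n$, and $wf_\mu=f_\iota$.
By \eqref{eq:adm1} and \eqref{eq:adm2},
\[
\ell(wf_\mu)=\ell(f_\mu)-\ell(w).
\]
Write $w=s_{a_d}\cdots s_{a_1}$ with $d=\ell(w)$, and multiply $f_\mu$ on the left
by $s_{a_1},\ldots,s_{a_d}$ in turn. The length falls by $d$ in $d$ steps, so it
falls at every step. Lemma~\ref{lem:bridge}(2) therefore extends $G$ to a graph
for $f_\iota$ in which $F$ has label $\rho(J_F)$. Now apply
Lemma~\ref{lem:bridge}(1) until the affine permutation is increasing. This
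changes no existing label and ends with a graph for $e$.
\end{proof}

\subsection{The column operation}

\begin{proposition}\label{prop:step}
Let $f\in\Bd(k,n)$ satisfy $f(a)>f(a+1)$, and put $g=fs_a$. There is an embedding
$R_g\subseteq R_f[t^{\pm1}]$ with the following properties.
\begin{enumerate}
\item If $J\in\cM_f$, then $J\in\cM_g$, and the lowest term of
$\Delta_J\in R_g$ is $\Delta_J\in R_f$.
\item The lowest terms of elements of $R_g$ generate $R_f[t^{\pm1}]$.
\item Every seed of $R_g$ degenerates to a seed of $R_f[t^{\pm1}]$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $I_b=I_b^f$, $p=f(a+1)$ and $q=f(a)$. By \eqref{eq:necklace} and
\eqref{eq:descent}, both $a$ and $a+1$ lie in $I_a$. With
$S=I_a\setminus\{a,a+1\}$, we have
\[
I_a=S\cup\{a,a+1\},\qquad I_{a+1}=S\cup\{a+1,q\},\qquad I_{a+2}=S\cup\{p,q\}.
\]
Put
\[
L=S\cup\{a+1,p\},\qquad K=S\cup\{a,p\}.
\]
The necklace of $g$ is obtained from that of $f$ by replacing its term in
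position $a+1$ with $L$. Since $L$ precedes $I_{a+1}$ lexicographically for
$<_{a+1}$, we have $\Delta_L=0$ in $R_f$. Consequently
\begin{equation}\label{eq:toggle}
\Delta_K\Delta_{I_{a+1}}=\Delta_{I_a}\Delta_{I_{a+2}}\quad\text{in }R_f .
\end{equation}
Indeed, if $q<a+n$, this is the three-term Pl\"ucker relation for $a,a+1,p,q$,
whose remaining term is divisible by $\Delta_L$. If $q=a+n$, then $I_{a+1}=I_a$
and $K=I_{a+2}$. (This is the toggle relation of \cite{FSB}.) In particular,
$\Delta_K\in\mathscr F_f$.

We now construct the embedding. For $z\in\Pio_f$ and $t\in\kk^\times$, let $z_t$
be obtained by adding $t$ times column $a$ to column $a+1$, with the extra sign
$(-1)^{k-1}$ when $a\equiv n$. Then
\begin{equation}\label{eq:column}
\Delta_J(z_t)=
\begin{cases}
\Delta_J(z)+t\,\Delta_{(J\setminus\{a+1\})\cup\{a\}}(z),&a+1\in J,\ a\notin J,\\
\Delta_J(z),&\text{otherwise.}
\end{cases}
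\end{equation}
For $b\not\equiv a+1$, column $a$ precedes column $a+1$ in the order $<_b$, so
$I_b(z_t)=I_b$. By \eqref{eq:greedy},
\[
S\cup\{a+1\}\subseteq I_{a+1}(z_t)\subseteq S\cup\{a+1,p,q\}.
\]
As $\Delta_L(z_t)=t\Delta_K(z)\ne0$, we conclude that $I_{a+1}(z_t)=L$. Hence
$(z,t)\mapsto z_t$ is a morphism $\Pio_f\times\kk^\times\to\Pio_g$. It is
injective, because $t=\Delta_L(z_t)/\Delta_K(z_t)$. Its source and target are
irreducible of the same dimension, so it is dominant, and pullback embeds $R_g$
in $R_f[t^{\pm1}]$. Formula \eqref{eq:column} gives (1), together with
\begin{equation}\label{eq:L}
\overline{\Delta_L}=t\Delta_K .
\end{equation}

For (2), we check the generators of $R_f[t^{\pm1}]$. The nonzero Pl\"ucker
coordinates are lowest terms by (1). So are the $\Delta_{I_b}^{-1}$ with
$b\not\equiv a+1$, since these $\Delta_{I_b}$ are units of $R_g$. By
\eqref{eq:toggle} and \eqref{eq:L}, the remaining generators
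$\Delta_{I_{a+1}}^{-1}$, $t$ and $t^{-1}$ are the lowest terms of the following
elements of $R_g$, respectively:
\[
\frac{\Delta_K}{\Delta_{I_a}\Delta_{I_{a+2}}},\qquad
\frac{\Delta_L\Delta_{I_{a+1}}}{\Delta_{I_a}\Delta_{I_{a+2}}},\qquad
\frac{\Delta_K}{\Delta_L}.
\]

By (2) and Proposition~\ref{prop:all-seeds}, it is enough to prove (3) for one
seed. Choose a graph $H$ for $f$, and let $H'$ be the graph for $g$ given by
Lemma~\ref{lem:bridge}(1). We claim that $\Sigma_{H'}$ degenerates to $\Sigma_H$
with $t$ adjoined. By (1) and \eqref{eq:L}, the lowest terms of the variables of
$\Sigma_{H'}$ are the variables of $\Sigma_H$ and $t\Delta_K$. Since
$\Delta_K\in\mathscr F_f$, condition (D1) holds. Let $\omega$ be any form
compatible with $\overline{\Sigma_{H'}}$. An interior face $F$ of $H$ has the
same exchange ratio in $\overline{\Sigma_{H'}}$ and in $\Sigma_H$, so
\[
\omega=\dlog\hy_F\wedge\dlog\Delta_{J_F}+\omega_F,
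\]
where $\omega_F$ does not involve $\Delta_{J_F}$. Rewriting $\dlog(t\Delta_K)$ in
terms of $t$ and the frozen variables of $\Sigma_H$ preserves this property of
$\omega_F$. Thus $\omega$ is also compatible with $\Sigma_H$ with $t$ adjoined,
which is (D2).
\end{proof}

\begin{example}[The divisor $\Delta_{12}=0$ in $\Gr(2,5)$]
Take $\pi=24513$, with necklace $(13,23,34,45,15)$, and $a=5$. Then $g=e$, $L=12$
and $K=25$. The five seeds of $R_e$ have mutable labels
\[
\{13,14\},\quad\{14,24\},\quad\{24,25\},\quad\{25,35\},\quad\{13,35\},
\]
and cyclically consecutive ones differ by a mutation. Three of the five exchange
relations contain $\Delta_{12}$, and their lowest terms are
\[
\Delta_{13}\Delta_{24}=\Delta_{14}\Delta_{23},\qquad
\Delta_{14}\Delta_{25}=\Delta_{15}\Delta_{24},\qquad
\Delta_{13}\Delta_{25}=\Delta_{15}\Delta_{23}.
\]
The first three seeds degenerate to the seed with mutable variable
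$\Delta_{14}$, and the last two to the seed with mutable variable $\Delta_{35}$.
The third contains a source seed of $R_\pi$, whose mutable variable is
$\Delta_{24}=\Delta_{14}\cdot\Delta_{23}/\Delta_{13}$.
\end{example}

\subsection{Restricting a Grassmannian seed}

Fix a graph $\widehat G$ for $e$. In this subsection, $J_F$ and $\hy_F$ refer to
$\widehat G$. Call an interior face $F$ \emph{$f$-regular} if the labels of $F$
and of all its neighbors in the dual quiver lie in $\cM_f$. For such a face, the
Pl\"ucker monomial $\hy_F$ defines a nonzero element of $\Frac R_f$.

\begin{theorem}[Restriction]\label{thm:restriction}
For every $f\in\Bd(k,n)$ there are a seed $\Xi=(\xi,\widetilde C)$ of $R_f$ and
mutable indices $l(F)$, one for each $f$-regular face $F$, with the following
properties.
\begin{enumerate}
\item For every face $E$ with $J_E\in\cM_f$, the function $\Delta_{J_E}\in R_f$
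is a Laurent monomial in $\xi$.
\item The exponent of $\xi_{l(F)}$ in this monomial is $1$ if $E=F$, and $0$
otherwise.
\item We have $\hy_{l(F)}(\Xi)=\hy_F$ in $\Frac R_f$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use induction on $\ell(f)$. For $f=e$, take $\Xi=\Sigma_{\widehat G}$, which
is a seed of $R_e$ by Theorem~\ref{thm:GL}.

Otherwise, choose $a$ with $f(a)>f(a+1)$ and put $g=fs_a$. The induction
hypothesis gives a seed $\Sigma=(x,\bB)$ of $R_g$ and indices $j(F)$. As
$\cM_f\subseteq\cM_g$, the index $j(F)$ is defined for every $f$-regular face.
By Proposition~\ref{prop:step}, there is a seed $\Xi$ of $R_f$ such that $\Sigma$
degenerates to $\Xi$ with $t$ adjoined.

Let $J_E\in\cM_f$, and write $\Delta_{J_E}=\prod_ix_i^{\alpha_i}$ in $R_g$. Taking
lowest terms gives
\begin{equation}\label{eq:restricted}
\Delta_{J_E}=\prod_i\overline x_i^{\,\alpha_i}\in\langle\xi,t\rangle .
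\end{equation}
The left-hand side lies in $R_f$, so the exponent of $t$ is zero. This proves
(1).

Let $F$ be $f$-regular. Then $\hy_{j(F)}(\Sigma)=\hy_F$ is a Laurent monomial in
Pl\"ucker coordinates indexed by $\cM_f$. By Proposition~\ref{prop:step}(1), it
has order zero, and its lowest term is $\hy_F\in\Frac R_f$. Let $l(F)$ be the
index that Lemma~\ref{lem:matching} assigns to $j(F)$. The last relation in
\eqref{eq:matching} is (3). The first two show that the exponent of $\xi_{l(F)}$
in \eqref{eq:restricted} is $\alpha_{j(F)}$, so (2) follows from the induction
hypothesis.
\end{proof}

\subsection{The quasi-equivalence conjecture}

\begin{theorem}[Target comparison]\label{thm:target}
Let $\rho$ be admissible for $\pi$, and let $G$ be a graph for $f_\mu$. Then
$\Sigma_{G^\rho}$ is quasi-equivalent to a seed of the target cluster structure
on $R_\pi$.
\end{theorem}

\begin{proof}
Take $\widehat G$ from Lemma~\ref{lem:extension}. The labels $\rho(J_F)$ of the
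faces of $G$ lie in $\cM_\pi$, because by Theorem~\ref{thm:FSB} they index the
variables of a seed. Hence every interior face $F$ of $G$ is an $f_\pi$-regular
face of $\widehat G$, and $\hy_F$ is its exchange ratio in $\Sigma_{G^\rho}$. Let
$\Xi$ and $l$ be given by Theorem~\ref{thm:restriction} for $f=f_\pi$.

The seeds $\Sigma_{G^\rho}$ and $\Xi$ both have $\dim\Pio_\pi$ variables, and the
frozen variables of each form a basis of $\mathscr F_\pi$. So they have equally
many mutable variables. Property (2) shows that $l$ is injective. It is
therefore a bijection from the interior faces of $G$ to the mutable indices of
$\Xi$. Properties (1)--(3) now give, for every interior face $F$ of $G$,
\[
\Delta_{\rho(J_F)}\in\xi_{l(F)}\,\mathscr F_\pi,\qquad
\hy_F=\hy_{l(F)}(\Xi).
\]
These are the conditions of Definition~\ref{def:quasi}.
\end{proof}

\begin{corollary}[Source comparison]\label{cor:source}
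The source and target cluster structures on $R_\pi$ are quasi-equivalent.
Consequently, the cluster structure of $\Sigma_{G^\rho}$ is also
quasi-equivalent to the source cluster structure.
\end{corollary}

\begin{proof}
We realize a source seed as a relabeled seed, following
\cite[Remark~6.1]{FSB}. Let $\epsilon\in S_n$ be the reduction of $e$, and put
$\rho_0=\pi^{-1}\epsilon$. Then $\pi\rho_0=\epsilon$. Multiplication by $e^{\pm1}$
does not change lengths, so \eqref{eq:adm1} and \eqref{eq:adm2} hold and $\rho_0$
is admissible.

Given a graph $D$ for $f_\pi$, let $G_0$ be $D$ with each boundary vertex $b$
renamed $b-k$. Its trip permutation is
$\epsilon^{-1}\pi\epsilon=\rho_0^{-1}\pi\rho_0$. In $G_0^{\rho_0}$, the vertex $b$
of $D$ is named $\pi^{-1}(b)$, so the target of each trip is named after its
source in $D$. Thus $\Sigma_{G_0^{\rho_0}}$ is the source seed of $D$, and
Theorem~\ref{thm:target} gives the first assertion. The second follows by
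transitivity.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\end{document}
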